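\documentclass[10pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textsc{Proof:} }{\hfill$\Box$\par\medskip}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\FIN}{\mathsf{FIN}}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\gout}{g_{\mathrm{out}}}

\title{Burnside Rigs of Extensive Categories Cannot Be Axiomatized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

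\maketitle

\begin{abstract}
The isomorphism classes of objects of a distributive category form a rig, called its Burnside rig. In 1991, Schanuel listed several properties shared by the Burnside rigs of extensive categories, and raised the question of which further properties characterize them. We show that no axioms do. The class of these rigs is not defined by any sentence of the infinitary logic $L_{\infty\infty}$, it is not closed under elementary equivalence even among countable rigs, and its countable members form a complete analytic set. The same is true whether one asks for finite products, for finite limits, for a pretopos, for a topos, or for a Boolean topos. It is also true for classical distributive restriction categories whose restriction idempotents split.

Extensivity is what causes the failure. The Burnside rigs of all distributive categories, or equivalently of all classical distributive restriction categories, do form a quasivariety, although we show that it is not finitely axiomatizable.
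\end{abstract}

\tableofcontents

\section{Introduction}

The objects of a distributive category can be added and multiplied, and up to isomorphism they obey the laws of a rig, that is, of a ring without negatives. For finite sets this \emph{Burnside rig} (Def.~\ref{def:burnside}) is $\N$, and for finite $G$-sets it is the positive part of the Burnside ring of $G$. Burnside rigs also describe the arithmetic of types in categories of partial maps. Indeed, Cockett and Lemay \cite{CL24} proved that the classical distributive restriction categories are the Kleisli categories of exception monads on distributive categories, and that their categorical product is the polynomial $A \,\&\, B = A \oplus B \oplus (A \times B)$. When the domains of the partial maps are themselves objects, the distributive category in question is extensive (Prop.~\ref{prop:restriction}). Their theorem identifies the categories involved, and it is natural to ask next which arithmetics these categories can have.

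This question goes back to Schanuel \cite{Schanuel}, who used the word ``distributive'' for the extensive notion. He observed that in the Burnside rig of such a category $a+b=0$ forces $a=b=0$, any two decompositions of an element have a common refinement, connected elements and $1$ are additively cancellable, and $ab=1$ forces $a=b=1$. He left open which additional properties would characterize these rigs. Later work realized particular families of rigs. Following Blass's analysis of $\N[x]/(x=1+x^2)$ \cite{Blass}, Gates realized $\N[x]/(x=p(x))$ for non-constant $p$ with $p(0)\neq 0$ \cite{Gates}, Fiore and Leinster described the structure of these rigs \cite{FL}, and Menni realized $\N[x]/(x=p(x))$ for every $p$ \cite{Menni}. For addition alone there is a satisfying answer: Schanuel's first two properties characterize the countable type monoids of Boolean inverse semigroups \cite{WehrungBook}. We know of no earlier answer for rigs.

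The main result of this paper is that the characterization Schanuel asked about does not exist. For every regular cardinal $\lambda$ we construct two rigs satisfying the same sentences of $L_{\infty\lambda}$, of which one is the Burnside rig of a Boolean topos and the other is not the Burnside rig of any extensive category with finite products (Thm.~\ref{thm:infinitary}). Restricting to countable rigs does not help. The countable Burnside rigs form a complete analytic set (Thm.~\ref{thm:analytic}), so the condition ``there exists a category'' cannot be replaced by any Borel condition on the rig. There is also a pair of rigs as above which are countable and elementarily equivalent (Cor.~\ref{cor:elementary}). Since each of these results separates Boolean toposes from all extensive categories with finite products, it applies to every class of categories in between. The rigs involved are quite tame, being subrigs of powers of $\N$. Finally, without extensivity the Burnside rigs do form a quasivariety, but one with no finite axiomatization (Thm.~\ref{thm:distributive}).

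The proof exploits information that a category has and its rig forgets. In an extensive category with finite products, a connected object $F$ with $F\times F\cong dF$ has a Galois group of order $d$ (Lemma \ref{lem:galois}). The rig need not determine this group, since there are two groups $H_0\not\cong H_1$ of order $273$ with the same Burnside rig. We spread the Burnside rigs of a few finite groups over a zero-dimensional space. Any category with the resulting rig must choose a Galois group at each point, and must do so continuously (Prop.~\ref{prop:continuity}). Larger groups placed at certain points force the choice there (Prop.~\ref{prop:rigid}). Realizing the rig thus becomes a colouring problem, and we can arrange for this problem to be as hard as we need.

Several ingredients have precedents. Our treatment of Galois objects adapts Grothendieck's \cite{SGA1} to categories which need not have equalizers or quotients. Non-isomorphic groups with the same Burnside ring were found by Th\'evenaz \cite{Thevenaz}, and ours are of a similar kind. The closest model for our results is Wehrung's theorem that von Neumann coordinatizability of lattices cannot be expressed in first-order logic or in $L_{\infty\infty}$ \cite{WehrungCoord}. His proof also uses almost constant families over a Boolean space; see \cite{WehrungAnti} for further results of this type. The counting argument in Section \ref{sec:infinitary} is Sierpi\'nski's \cite{Sierpinski}.

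\paragraph{Outline:} Section \ref{sec:background} recalls Burnside rigs and stalks, and explains the link with restriction categories. Section \ref{sec:galois} constructs Galois groups. Section \ref{sec:groups} introduces the finite groups we need, and Section \ref{sec:sections} shows how to glue their Burnside rigs. Section \ref{sec:infinitary} rules out infinitary axioms, Section \ref{sec:countable} treats countable rigs, and Section \ref{sec:distributive} treats distributive categories.

\paragraph{Conventions} Rigs are commutative and unital, and categories are essentially small. We write $\oplus$ for coproducts, $nA$ for the coproduct of $n$ copies of $A$, and $\one$ for the terminal object. As in \cite{CL24}, maps in an abstract category are composed in diagrammatic order, so $fg$ means first $f$ and then $g$. Homomorphisms of groups and rigs are composed in the usual order, using $\circ$. ``Almost all'' means all but finitely many, and ``topos'' means elementary topos.

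\section{Burnside Rigs}\label{sec:background}

This section fixes terminology and collects the standard facts that we use. For background on distributive and extensive categories, see \cite{CLW}.

\begin{definition}\label{def:burnside} A category with finite products and finite coproducts is \textbf{distributive} if each functor $A\times -$ preserves finite coproducts. A category $\E$ with finite coproducts is \textbf{extensive} if each canonical functor $\E/A\times\E/B\to\E/(A\oplus B)$ is an equivalence. It is \textbf{prextensive} if it also has finite products, and \textbf{lextensive} if it has all finite limits.

The \textbf{Burnside rig} $\B(\D)$ of a distributive category $\D$ is the set of isomorphism classes of its objects, under $\oplus$ and $\times$. A \textbf{realization} of a rig $R$ is a prextensive category $\E$ together with an isomorphism $\B(\E)\cong R$.
\end{definition}

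Every topos is lextensive, and every prextensive category is distributive.

\begin{example}\normalfont\label{ex:gsets} For a finite group $G$, the category $\FIN(G)$ of finite $G$-sets is a Boolean topos. We write $\B(G)$ for its Burnside rig, which is additively free on the transitive $G$-sets. By Burnside's theorem, a finite $G$-set $X$ is determined by its \emph{marks}, the numbers $|X^S|$ of points fixed by the subgroups $S\leq G$. The marks embed $\B(G)$ in a power of $\N$. For any homomorphism $\psi:G'\to G$, the restriction functor $\psi^*:\FIN(G)\to\FIN(G')$ is logical, that is, it preserves finite limits, exponentials, and the subobject classifier $\one\oplus\one$.
\end{example}

A distributive restriction category also has a Burnside rig, whose multiplication is the restriction product. We refer to \cite{CL24} for the definitions, which are needed only to interpret our results. We use the following theorem of Cockett and Lack \cite{CLext,CLIII}. If $\D$ is distributive, then splitting the restriction idempotents of the Kleisli category $\D_{\_\oplus\one}$ and passing to total maps yields a prextensive category, the \emph{extensive completion} of $\D$. It contains $\D$ as a full subcategory closed under finite products and coproducts.

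\begin{proposition}\label{prop:restriction} The Burnside rigs of classical distributive restriction categories are those of distributive categories. The Burnside rigs of classical distributive restriction categories whose restriction idempotents split are those of prextensive categories.
\end{proposition}
\begin{proof} By \cite[Sec 7]{CL24}, the classical distributive restriction categories are, up to isomorphism, the categories $\D_{\_\oplus\one}$ with $\D$ distributive, and $\D$ is the subcategory of total maps. Isomorphisms are total, so the two have the same Burnside rig. If restriction idempotents split, then $\D$ is equivalent to its extensive completion. Conversely, if $\D$ is prextensive, then a map $f:A\to B\oplus\one$ decomposes $A$ as $A_0\oplus A_1$, and the restriction of $f$ splits through $A_0$.
\end{proof}

In an extensive category, a \emph{summand} is a subobject given by a coproduct injection. An object is \emph{connected} if it is not initial and has no non-trivial coproduct decomposition. A map from a connected object to a coproduct factors through exactly one injection. In a prextensive category, the summands of $\one$ form a Boolean algebra, with meet given by $\times$. Like any subobjects of $\one$, they are equal as soon as they are isomorphic.

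\begin{definition} Let $\mathfrak{F}$ be a filter of summands of $\one$ in a prextensive category $\E$. The \textbf{stalk} $\E_\mathfrak{F}$ has the same objects as $\E$, and
\[ \E_\mathfrak{F}(A,B)=\mathrm{colim}_{U\in\mathfrak{F}}\ \E(U\times A,B). \]
\end{definition}

This is the usual filter-quotient construction \cite[Sec V.9]{MM}.

\begin{lemma}\label{lem:stalk} The stalk $\E_\mathfrak{F}$ is prextensive, and $\E\to\E_\mathfrak{F}$ preserves finite products and coproducts. Moreover:
\begin{enumerate}[{\em (i)}]
\item\label{stalk:iso} $A\cong B$ in $\E_\mathfrak{F}$ if and only if $U\times A\cong U\times B$ in $\E$ for some $U\in\mathfrak{F}$;
\item\label{stalk:factor} If one map of $\E$ factors through another in $\E_\mathfrak{F}$, then there is a $U\in\mathfrak{F}$ such that it does so in $\E_\mathfrak{G}$ for every filter $\mathfrak{G}$ containing $U$;
\item\label{stalk:ultra} If $\mathfrak{F}$ is an ultrafilter, then $\one$ is connected in $\E_\mathfrak{F}$.
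\end{enumerate}
\end{lemma}
\begin{proof} The stalk is equivalent to the directed colimit of the prextensive categories $\E/U$, for $U\in\mathfrak{F}$. The transition functors $U'\times -$ preserve finite products, finite coproducts, and pullbacks along injections. Any finitely many maps and equations in the colimit come from a single stage. This gives the first sentence, (\ref{stalk:iso}), and (\ref{stalk:factor}). For (\ref{stalk:ultra}), a decomposition of $\one$ in the stalk comes from a decomposition of some $U\in\mathfrak{F}$, and exactly one of the two parts lies in $\mathfrak{F}$.
\end{proof}

\section{Galois Objects}\label{sec:galois}

In this section we extract finite groups from an arbitrary realization of $\B(G)$. The difficulty is that the rig only tells us that certain isomorphisms exist. It does not say that they are compatible with any projections, or that diagonals are summands.

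Throughout the section, $\E$ is a prextensive category in which every object $A$ is a finite coproduct of connected objects. These are the \emph{components} of $A$. They form a finite set $\pi_0(A)$, and $\pi_0$ is a functor preserving finite coproducts.

\begin{definition} A connected object $F$ \textbf{splits} an object $A$ if $F\times A\cong mF$ for some $m\in\N$. It is \textbf{Galois} if it splits itself. We put $\omega_F(A)=\pi_0(F\times A)$. For a map $f:F\to A$, we write $\widehat{f}\in\omega_F(A)$ for the component through which the graph $\langle 1,f\rangle$ factors.
\end{definition}

\begin{lemma}\label{lem:fibre} Let $F$ be connected.
\begin{enumerate}[{\em (i)}]
\item\label{fibre:graphs} If $F$ splits $A$, then every element of $\omega_F(A)$ is of the form $\widehat{f}$.
\item\label{fibre:products} The objects split by $F$ are closed under finite products and coproducts, and $\omega_F$ preserves these.
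\end{enumerate}
\end{lemma}
\begin{proof} (\ref{fibre:graphs}) Let $\widehat{f_1},\dots,\widehat{f_n}$ be the distinct elements of this form. Suppose that $F\times A$ has a further component $Q$, with projections $q:Q\to F$ and $a:Q\to A$. Consider the $n+1$ maps $qf_1,\dots,qf_n,a:Q\to A$. The map $q\times 1:Q\times A\to F\times A$ sends their graphs into the distinct components $\widehat{f_1},\dots,\widehat{f_n},Q$. So these graphs lie in $n+1$ distinct components of $Q\times A$. But $Q\cong F$, because $F$ splits $A$. This contradicts the definition of $n$.

(\ref{fibre:products}) The claims about coproducts and $\one$ are immediate. If $F\times A\cong mF$ and $F\times A'\cong m'F$, then $F\times A\times A'\cong mm'F$. The comparison map $\omega_F(A\times A')\to\omega_F(A)\times\omega_F(A')$ sends $\widehat{\langle f,f'\rangle}$ to $(\widehat{f},\widehat{f'})$, so it is onto by (\ref{fibre:graphs}). Both sets have $mm'$ elements, so it is a bijection.
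\end{proof}

We write $p_{ij}$ for the projection of a triple product onto its $i$-th and $j$-th factors.

\begin{lemma}\label{lem:galois} Let $F$ be Galois and suppose that it splits $A$.
\begin{enumerate}[{\em (i)}]
\item\label{galois:triangle} For $\gamma\in\omega_F(F)$ and $\alpha\in\omega_F(A)$, exactly one component of $F\times F\times A$ is sent to $\gamma$ by $p_{12}$ and to $\alpha$ by $p_{23}$. Write $\gamma\cdot\alpha$ for its image under $p_{13}$.
\item\label{galois:group} This operation makes $\omega_F(F)$ a group, which we denote by $\Gal(F)$. It makes $\omega_F(A)$ a $\Gal(F)$-set, naturally in $A$.
\end{enumerate}
In particular, $\Gal(F)$ is determined by the three maps $\pi_0(p_{ij}):\pi_0(F^3)\to\pi_0(F^2)$.
\end{lemma}
\begin{proof} (\ref{galois:triangle}) By Lemma \ref{lem:fibre}.(\ref{fibre:products}), a component of $F\times F\times A$ is uniquely specified by an arbitrary choice of its images under $p_{12}$ and $p_{13}$. Exchanging the first two factors, the same holds for $p_{21}$ and $p_{23}$. Finally, $p_{21}$ and $p_{12}$ differ by an automorphism of $F\times F$.

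(\ref{galois:group}) Given $g:F\to F$ and $f:F\to A$, consider the component through which $\langle 1,g,gf\rangle$ factors. Its image under $p_{12}$ is $\widehat{g}$. Its image under $p_{23}$ is $\widehat{f}$, since $\langle g,gf\rangle=g\langle 1,f\rangle$. Hence
\[ \widehat{g}\cdot\widehat{f}=\widehat{gf}. \]
By Lemma \ref{lem:fibre}.(\ref{fibre:graphs}), it follows that $\omega_F(F)$ is a monoid with unit $\widehat{1}$, acting on $\omega_F(A)$. The action is natural, because $\omega_F(k)$ sends $\widehat{f}$ to $\widehat{fk}$. The component through which $\langle 1,g,1\rangle$ factors shows that $\widehat{g}\cdot\gamma=\widehat{1}$ for some $\gamma$. So every element has a right inverse, and the monoid is a group.
\end{proof}

\begin{lemma}\label{lem:quotient} Let $F$ be Galois, with $\Gamma=\Gal(F)$, and let $F\cong X\times Y$ where $F$ splits $X$ and $Y$. Then $\omega_F(X)$ is a transitive $\Gamma$-set. If $X$ is also Galois, then $\omega_F(X)\cong\Gamma/N$ for a normal subgroup $N$, and $\Gal(X)\cong\Gamma/N$.
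\end{lemma}
\begin{proof} The $\Gamma$-set $\omega_F(X)\times\omega_F(Y)\cong\omega_F(F)$ is regular, so its factors are transitive. Suppose that $X$ is Galois. For $n\geq 1$, every component of $X^n$ is a copy of $X$. Therefore $\omega_F$ identifies $\pi_0(X^n)$ with the set of orbits of $\Gamma$ on $\omega_F(X)^n$, compatibly with projections, and each of these orbits has the same size as $\omega_F(X)$. Taking $n=2$, we see that any two points of $\omega_F(X)$ have the same stabilizer $N$, which is thus normal. The orbits on $(\Gamma/N)^2$ correspond to the elements of $\Gamma/N$ by $(a,b)\mapsto a^{-1}b$. Under this correspondence, the rule in Lemma \ref{lem:galois}.(\ref{galois:triangle}) reads $(a^{-1}b)\cdot(b^{-1}c)=a^{-1}c$, which is the multiplication of $\Gamma/N$.
\end{proof}

Now let $\E$ be any realization of $\B(G)$, for a finite group $G$. Since $\B(G)$ is additively free, every object of $\E$ is a finite coproduct of connected ones, and the connected objects are those whose class is a transitive $G$-set. If $z\in\B(G)$ is transitive and $z^2=dz$, then an object of class $z$ is Galois. We write $\Gal_\E(z)$ for its group, which is well defined up to isomorphism. This applies to $z=G/M$ for every normal subgroup $M$.

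\begin{proposition}\label{prop:fibre} Let $\E$ be a realization of $\B(G)$. Then there are a group $\Gamma$ of order $|G|$ and a rig homomorphism $\omega:\B(G)\to\B(\Gamma)$ such that:
\begin{enumerate}[{\em (i)}]
\item $\omega$ preserves cardinalities and sends the regular $G$-set to the regular $\Gamma$-set;
\item If $G=M\rtimes Q$, then $\omega(G/Q)$ is transitive, and $\omega(G/M)=\Gamma/N$ for a normal subgroup $N$ with $\Gal_\E(G/M)\cong\Gamma/N$.
\end{enumerate}
\end{proposition}
\begin{proof} Let $F$ be an object whose class is the regular $G$-set $G/1$. For every finite $G$-set $X$ we have $G/1\times X\cong|X|\,(G/1)$. So $F$ is Galois and splits every object. Take $\Gamma=\Gal(F)$, and let $\omega$ be induced by $\omega_F$. Then (i) follows from Lemmas \ref{lem:fibre} and \ref{lem:galois}. Since $G/M\times G/Q\cong G/1$, (ii) follows from Lemma \ref{lem:quotient}.
\end{proof}

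\section{Two Groups with the Same Arithmetic}\label{sec:groups}

We now introduce three pairs of finite groups. The groups $H_0$ and $H_1$ represent a choice that the rig cannot see. The groups $G_0$ and $G_1$ will be used to pass that choice along, and $L_0$ and $L_1$ will be used to force it. We fix
\[ a_0=16,\qquad a_1=81,\qquad r_0=107,\qquad r_1=263. \]
The following facts are checked directly.
\begin{itemize}
\item Modulo $7$ we have $a_0\equiv 2$ and $a_1\equiv 4$, while modulo $13$ we have $a_0\equiv a_1\equiv 3$. So each $a_i$ has order $3$ modulo $7$, $13$, and $91$, and $a_i-1$ is prime to $91$.
\item The subgroups $\langle a_0\rangle=\{1,16,74\}$ and $\langle a_1\rangle=\{1,9,81\}$ of $(\Z/91)^\times$ are distinct.
\item Each $r_i$ is prime, with $r_i\equiv a_i \pmod{91}$ and $r_i\equiv 2\pmod 3$.
\end{itemize}
Let $C$ be the cyclic group of order $3$, with a chosen generator. For a finite abelian group $V$ of exponent dividing $91$, let $V\rtimes_i C$ be the semidirect product in which the generator acts as multiplication by $a_i$. Every subgroup $W\leq V$ is normal in $V\rtimes_i C$. By Sylow's theorem, every subgroup of $V\rtimes_i C$ is conjugate to exactly one subgroup $WD$, where $W\leq V$ and $D\in\{1,C\}$. So we may regard the marks of a $(V\rtimes_i C)$-set as a function of the pair $(W,D)$.

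\begin{lemma}\label{lem:marks} Let $V$ and $V'$ be as above.
\begin{enumerate}[{\em (i)}]
\item The marks of $(V\rtimes_i C)/WD$ do not depend on $i$. Hence they identify $\B(V\rtimes_0 C)$ with $\B(V\rtimes_1 C)$.
\item If $f:V'\to V$ is a homomorphism with $f(a_iv)=a_jf(v)$, then restriction along $f\rtimes 1:V'\rtimes_i C\to V\rtimes_j C$ induces a rig homomorphism $f^*$ which does not depend on $i$ and $j$.
\end{enumerate}
\end{lemma}
\begin{proof} (i) The mark at $(W',D')$ is $0$ unless $W'\leq W$ and $D'\leq D$. In the remaining cases it is $3|V:W|$ if $D=D'=1$, it is $|V:W|$ if $D=C$ and $D'=1$, and it is $1$ if $D=D'=C$. The last case holds because multiplication by $a_i$ fixes only $0$ in $V/W$.

(ii) The mark of $f^*X$ at $(W,D)$ is the mark of $X$ at $(f(W),D)$.
\end{proof}

\begin{definition}\label{def:groups} For $i\in\{0,1\}$, we define the following groups and classes.
\begin{enumerate}[{\em (i)}]
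\item $H_i=(\Z/7\times\Z/13)\rtimes_i C\cong\Z/91\rtimes_i C$. We write $B_H$ for the common Burnside rig of $H_0$ and $H_1$, and $h\in B_H$ for the regular set.
\item $G_i=(\Z/7\times\Z/7\times\Z/13)\rtimes_i C$. We write $B_G$ for the common Burnside rig of $G_0$ and $G_1$. With $M_1=\Z/7\times 0\times 0$ and $M_2=0\times\Z/7\times 0$, we put $\gout=G_i/M_1$ and $\gin=G_i/M_2$.
\item $L_i=K_i\rtimes H_i$, where $K_i$ is the additive group of the field with $r_i^3$ elements. Here $\Z/91$ acts as multiplication by the $91$st roots of unity, and the generator of $C$ acts as $x\mapsto x^{r_i}$. We put $\ell_i=L_i/K_i\in\B(L_i)$.
\end{enumerate}
\end{definition}

The action in (iii) exists because $r_i\equiv a_i\pmod{91}$, and it is faithful. Each of $h$, $\gin$, $\gout$, and $\ell_i$ is transitive and satisfies $z^2=273z$. The groups $H_0$ and $H_1$ are not isomorphic. Indeed, $H_i$ has a unique subgroup of order $91$, and conjugation induces on it the group of automorphisms $\langle a_i\rangle\leq(\Z/91)^\times$.

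\begin{proposition}\label{prop:link} In every realization $\E$ of $B_G$, we have $\Gal_\E(\gin)\cong\Gal_\E(\gout)$.
\end{proposition}
\begin{proof} Apply Prop.~\ref{prop:fibre} to $G_0$, obtaining a group $\Gamma$ of order $49\cdot 39$. Let $M_3$ be the diagonal subgroup of $M_1\times M_2$. For $j\neq k$, the subgroup $(M_j\times\Z/13)C$ is a complement of $M_k$ in $G_0$. Hence $\omega(G_0/M_k)=\Gamma/N_k$, where $N_k$ is normal of order $7$ and $\Gal_\E(G_0/M_k)\cong\Gamma/N_k$.

For $j\neq k$, the $G_0$-set $G_0/M_j\times G_0/M_k$ is free. So $\Gamma/N_j\times\Gamma/N_k$ is free, which means that $N_j\cap N_k=1$. Thus $P=N_1\times N_2$ is the normal Sylow $7$-subgroup of $\Gamma$, and $N_1$, $N_2$, $N_3$ are three distinct lines in the plane $P\cong\F_7^2$. Conjugation preserves all three lines, so it acts on $P$ by scalars. By the Schur--Zassenhaus theorem, $\Gamma=P\rtimes Q$, where $Q$ acts through a character $\chi:Q\to\F_7^\times$. Therefore $\Gamma/N_1\cong\F_7\rtimes_\chi Q\cong\Gamma/N_2$.
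\end{proof}

\begin{proposition}\label{prop:rigid} In every realization $\E$ of $\B(L_i)$, we have $\Gal_\E(\ell_i)\cong H_i$.
\end{proposition}
\begin{proof} Write $r=r_i$ and $Y=L_i/H_i$. Prop.~\ref{prop:fibre} gives a group $\Gamma$ of order $273r^3$, a normal subgroup $N$ of order $r^3$ with $\Gal_\E(\ell_i)\cong\Gamma/N$, and a subgroup $Q$ of order $273$ with $\omega(Y)=\Gamma/Q$. The orders are coprime, so $\Gamma=N\rtimes Q$, and it suffices to prove that $Q\cong H_i$.

The group $L_i$ acts faithfully on $Y$, so some power of $Y$ contains a regular orbit. The same power of $\Gamma/Q$ then contains a regular orbit, so $\Gamma$ acts faithfully on $\Gamma/Q$. An element of $Q$ that centralizes $N$ fixes every coset $nQ$. Hence $Q$ acts faithfully on $N$ by conjugation. By Burnside's theorem on automorphisms of coprime order \cite[Thm 5.1.4]{Gorenstein}, $Q$ acts faithfully on the Frattini quotient of $N$. This is an $\F_r$-vector space of dimension at most $3$.

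By Sylow's theorem, $Q$ has a normal cyclic subgroup $\langle z\rangle$ of order $91$. Choose $y\in Q$ of order $3$, and write $yzy^{-1}=z^b$. Over the algebraic closure of $\F_r$, the element $z$ is diagonalizable and has an eigenvalue $\zeta\neq 1$. Since $r$ has order $3$ modulo each of $7$, $13$, and $91$, the eigenvalues $\zeta$, $\zeta^r$, $\zeta^{r^2}$ are distinct. So the dimension is $3$, there are no other eigenvalues, and $\zeta$ has order $91$. As $z^b$ is conjugate to $z$, the element $\zeta^b$ is one of these eigenvalues. Thus $b\in\langle a_i\rangle$.

The characteristic polynomial of $z$ is irreducible, so its centralizer in $\mathrm{GL}_3(\F_r)$ has order $r^3-1$. This is not divisible by $3$, and therefore $b\neq 1$. Replacing $y$ by $y^2$ if necessary, we get $b=a_i$, so $Q\cong H_i$.
\end{proof}

\section{Rigs of Sections}\label{sec:sections}

In this section we glue Burnside rigs of finite groups. We prove one result for obstructing realizations of the glued rig, and one for constructing them.

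\begin{definition}\label{def:sections} Let $(B_s)_{s\in I}$ be a family of Burnside rigs of finite groups, and let $R$ be a subrig of $\prod_{s\in I}B_s$. A subset $J\subseteq I$ is \textbf{clopen} if the indicator families $1_J$ and $1_{I\setminus J}$ both lie in $R$. We call $R$ a \textbf{rig of sections} if:
\begin{enumerate}[{\bf [S.1]}]
\item Each projection $R\to B_s$ is onto;
\item Whenever $b,b'\in R$ and $b_s=b'_s$, the families $b$ and $b'$ agree on a clopen set containing $s$.
\end{enumerate}
\end{definition}

Note that clopen sets are closed under finite intersections, and that $R$ embeds in a power of $\N$.

\begin{proposition}\label{prop:continuity} Suppose that a rig of sections $R$ has a realization. Then there are realizations $\E_s$ of $B_s$, for $s\in I$, with the following property. If $z\in R$ satisfies $z^2=dz$ for some $d\in\N$ and $z_s$ is transitive, then there is a clopen set $J\ni s$ such that
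\[ \Gal_{\E_t}(z_t)\cong\Gal_{\E_s}(z_s)\quad\text{for every } t\in J \text{ with } z_t \text{ transitive.} \]
\end{proposition}
\begin{proof} Let $\E$ realize $R$. For $J$ clopen, the equation $1_J+1_{I\setminus J}=1$ provides a summand $U_J$ of $\one$ with class $1_J$, and $U_J\times U_{J'}\cong U_{J\cap J'}$. Let $\E_s$ be the stalk at the filter generated by the $U_J$ with $s\in J$. By Lemma \ref{lem:stalk}.(\ref{stalk:iso}), two objects are isomorphic in $\E_s$ if and only if their classes agree on a clopen set containing $s$. By \textbf{[S.2]}, this happens if and only if their classes agree at $s$. So by \textbf{[S.1]}, evaluation at $s$ makes $\E_s$ a realization of $B_s$.

Let $Z$ be an object of class $z$. In $\E$, choose decompositions $Z^2=\bigoplus_\alpha P_\alpha$ and $Z^3=\bigoplus_\tau Q_\tau$ into $d$ and $d^2$ copies of $Z$. Whenever $z_t$ is transitive, these are the decompositions into components in $\E_t$. In $\E_s$, the restriction of each of $p_{12}$, $p_{23}$, $p_{13}$ to each $Q_\tau$ factors through some $P_\alpha$. These are finitely many factorizations. By Lemma \ref{lem:stalk}.(\ref{stalk:factor}), there is a clopen set $J\ni s$ such that the same factorizations hold in $\E_t$ for all $t\in J$. If $t\in J$ and $z_t$ is transitive, then the three maps $\pi_0(Z^3)\to\pi_0(Z^2)$ are therefore the same in $\E_t$ as in $\E_s$. By Lemma \ref{lem:galois}, so are the groups.
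\end{proof}

\begin{lemma}\label{lem:topos} Consider a directed system of categories, each of the form $\prod_s\FIN(G(s))$ for a family of finite groups $G(s)$. Suppose that each component of each transition functor is a projection followed by restriction along a group homomorphism. Then the colimit is a Boolean topos, and its Burnside rig is the colimit of the rigs $\prod_s\B(G(s))$.
\end{lemma}
\begin{proof} Each stage is a Boolean topos, and the transition functors are logical by Ex.~\ref{ex:gsets}. So the colimit is a Boolean topos, with its structure computed at any stage. Every object and every isomorphism of the colimit comes from some stage, which gives the claim about rigs.
\end{proof}

\section{Infinitary Axioms}\label{sec:infinitary}

We can now prove our first main theorem. The rig is built on a square grid, in such a way that the rows demand $H_0$ and the columns demand $H_1$.

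Fix an infinite regular cardinal $\lambda$, and call a set \emph{small} if it has fewer than $\lambda$ elements. For a set $X$ with $|X|\geq\lambda$, let $I_X=(X\sqcup\{\infty\})^2$. For $x,y\in X$, put
\[ B_{(\infty,\infty)}=\N,\qquad B_{(x,\infty)}=\B(L_0),\qquad B_{(\infty,y)}=\B(L_1),\qquad B_{(x,y)}=B_H. \]
For a small subset $S\subseteq X$, let $q_S:I_X\to I_X$ replace every coordinate outside $S$ by $\infty$. For each $t\in I_X$ there is a rig homomorphism $B_{q_S(t)}\to B_t$, defined as follows. It is the identity if $q_S(t)=t$, and it is the unique homomorphism from $\N$ if $q_S(t)=(\infty,\infty)$. In the remaining cases, it is the map $\B(L_i)\to B_H$ given by restriction to $H_i\leq L_i$.

\begin{definition} A family $b\in\prod_{t\in I_X}B_t$ is \textbf{supported by} a small set $S$ if, for every $t$, the above homomorphism sends $b_{q_S(t)}$ to $b_t$. These families form a subrig $\mathcal{Q}_{X,S}$. We let $\mathcal{Q}_X$ be the union of all the $\mathcal{Q}_{X,S}$.
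\end{definition}

If $S\subseteq S'$ then $\mathcal{Q}_{X,S}\subseteq\mathcal{Q}_{X,S'}$, so $\mathcal{Q}_X$ is a rig. A family supported by $S$ is freely specified by its values on $(S\sqcup\{\infty\})^2$, which gives \textbf{[S.1]}. Suppose that $b_s=b'_s$, and choose a set $S$ which supports $b$ and $b'$ and has $q_S(s)=s$. Then $b$ and $b'$ agree on the clopen set $q_S^{-1}(s)$, which gives \textbf{[S.2]}. So $\mathcal{Q}_X$ is a rig of sections.

\begin{proposition}\label{prop:gridyes} If $|X|=\lambda$, then $\mathcal{Q}_X$ is the Burnside rig of a Boolean topos.
\end{proposition}
\begin{proof} Identify $X$ with $\lambda$. Assign the trivial group to $(\infty,\infty)$, the group $L_0$ to $(x,\infty)$, and the group $L_1$ to $(\infty,y)$. Assign $H_0$ to $(x,y)$ if $x\leq y$, and $H_1$ if $x>y$. Call these groups $G(t)$.

Let $S$ be a proper initial segment of $\lambda$. If $q_S(x,y)=(x,\infty)$, then $x<y$, so $G(x,y)=H_0\leq L_0$. If $q_S(x,y)=(\infty,y)$, then $x>y$, so $G(x,y)=H_1\leq L_1$. Hence each map $B_{q_S(t)}\to B_t$ is restriction along a homomorphism $G(t)\to G(q_S(t))$, which is an identity, an inclusion, or the map to the trivial group. These homomorphisms make the categories $\prod_{s\in(S\sqcup\{\infty\})^2}\FIN(G(s))$ into a directed system, indexed by the proper initial segments $S$. Since $\lambda$ is regular, every small set is contained in such a segment. So by Lemma \ref{lem:topos}, the colimit is a Boolean topos with Burnside rig $\mathcal{Q}_X$.
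\end{proof}

\begin{proposition}\label{prop:gridno} If $|X|>\lambda$, then $\mathcal{Q}_X$ has no realization.
\end{proposition}
\begin{proof} Suppose that it has one, and take the categories $\E_t$ of Prop.~\ref{prop:continuity}. For $x,y\in X$, put $\Gamma_{xy}=\Gal_{\E_{(x,y)}}(h)$.

Fix $x\in X$. Let $z$ be the family supported by $\{x\}$ whose value is $\ell_0$ at $(x,\infty)$, and $0$ at $(x,x)$, $(\infty,x)$, and $(\infty,\infty)$. Then $z^2=273z$, and $z_{(x,y)}=h$ for all $y\neq x$. The indicator of a clopen set has a small support. So a clopen set containing $(x,\infty)$ contains $(x,y)$ for all $y$ outside a small set. By Props.~\ref{prop:continuity} and \ref{prop:rigid}, there is therefore a small set $A_x$ such that $\Gamma_{xy}\cong H_0$ for all $y\notin A_x$. In the same way, for each $y\in X$ there is a small set $A'_y$ such that $\Gamma_{xy}\cong H_1$ for all $x\notin A'_y$.

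Choose $X_0\subseteq X$ of size $\lambda$. The union of the $A_x$ for $x\in X_0$ has size at most $\lambda$, so some $y\in X$ lies outside it. Next choose $x\in X_0\setminus A'_y$. Then $H_0\cong\Gamma_{xy}\cong H_1$, a contradiction.
\end{proof}

Recall that $L_{\infty\lambda}$ extends first-order logic by conjunctions and disjunctions of arbitrary sets of formulas, and by quantification over blocks of fewer than $\lambda$ variables. The logic $L_{\infty\infty}$ is the union of these. We use the back-and-forth criterion \cite[Ch 5]{Dickmann}. It says that two structures satisfy the same sentences of $L_{\infty\lambda}$ if there is a non-empty family of isomorphisms between their substructures with the following property: each member extends to a member whose domain, or whose range, contains any given set of fewer than $\lambda$ elements.

\begin{theorem}\label{thm:infinitary} For every infinite regular cardinal $\lambda$, there are two rigs satisfying the same sentences of $L_{\infty\lambda}$, of which one is the Burnside rig of a Boolean topos and the other is not the Burnside rig of any prextensive category.
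\end{theorem}
\begin{proof} Take $\mathcal{Q}_X$ and $\mathcal{Q}_{X'}$, where $|X|=\lambda<|X'|$. By Props.~\ref{prop:gridyes} and \ref{prop:gridno}, only the equivalence remains to be shown. A bijection $S\to S'$ between small subsets of $X$ and $X'$ induces an isomorphism $\mathcal{Q}_{X,S}\to\mathcal{Q}_{X',S'}$, and extending the bijection extends the isomorphism. By regularity, any fewer than $\lambda$ elements of either rig have a common small support. Since $|X|,|X'|\geq\lambda$, the bijection can be extended to cover that support. So these isomorphisms satisfy the criterion.
\end{proof}

\section{Countable Burnside Rigs}\label{sec:countable}

One of the two rigs in Thm.~\ref{thm:infinitary} is uncountable, so one might still hope for a characterization of the countable Burnside rigs. In this section we rule this out, by replacing the grid with a tree.

\begin{definition} A \textbf{marked tree} is a countable rooted tree $T$ in which some childless nodes other than the root are designated as \textbf{leaves} and are marked $0$ or $1$. All other nodes are \textbf{inner}. A \textbf{colouring} of $T$ is a function $\varepsilon:T\to\{0,1\}$ which agrees with the marks, and is such that for every node $s$ we have $\varepsilon(t)=\varepsilon(s)$ for almost all children $t$ of $s$.
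\end{definition}

We write $t^-$ for the parent of $t$. The \emph{cone} of $s$ consists of $s$ and all its descendants. Define endomorphisms $\varphi$ and $\kappa$ of $\Z/7\times\Z/7\times\Z/13$ by
\[ \varphi(u,v,w)=(0,u,w),\qquad \kappa(u,v,w)=\varphi(\varphi(u,v,w))=(0,0,w). \]
By Lemma \ref{lem:marks}, they induce endomorphisms $\varphi^*$ and $\kappa^*$ of $B_G$. Now assign a rig $B_t$ to each node $t$, and a homomorphism $\beta_t:B_G\to B_t$ to each node other than the root, as follows.
\begin{itemize}
\item If $t$ is inner, then $B_t=B_G$ and $\beta_t=\varphi^*$.
\item If $t$ is a leaf marked $i$, then $B_t=\B(L_i)$ and $\beta_t$ is restriction along $L_i\to H_i\to G_i$. Here the first map is the quotient by $K_i$, and the second is induced by $(u,w)\mapsto(0,u,w)$.
\end{itemize}
The composite of $\varphi\rtimes 1$ with the quotient map $G_i\to G_i/M_1$ is onto, with kernel $M_2$. The composite $L_i\to G_i\to G_i/M_1$ is onto, with kernel $K_i$. Hence
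\begin{align}\label{eq:beta}
\beta_t(\gout)=\begin{cases}\gin & \text{if } t \text{ is inner,}\\ \ell_i & \text{if } t \text{ is a leaf marked } i.\end{cases}
\end{align}

\begin{definition} The rig of a marked tree $T$ is
\[ \mathcal{R}_T=\Big\{\, b\in\prod_{t\in T}B_t \ \Big|\ b_t=\beta_t(b_{t^-}) \text{ for almost all } t \,\Big\}. \]
\end{definition}

For $c\in B_s$, let $e_s(c)\in\mathcal{R}_T$ be the family which is $0$ outside the cone of $s$, is $c$ at $s$, and satisfies $b_t=\beta_t(b_{t^-})$ at every proper descendant $t$ of $s$. This gives \textbf{[S.1]}. Suppose that $b_s=b'_s$. Remove from the cone of $s$ the cones of those children of $s$ which contain a node where $b$ or $b'$ violates the defining equation. There are only finitely many such children, so what remains is clopen, and $b$ and $b'$ agree on it. This gives \textbf{[S.2]}, and so $\mathcal{R}_T$ is a rig of sections.

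\begin{proposition}\label{prop:treeno} If $\mathcal{R}_T$ has a realization, then $T$ has a colouring.
\end{proposition}
\begin{proof} Take the categories $\E_t$ of Prop.~\ref{prop:continuity}. Put $\Gamma_t=\Gal_{\E_t}(\gin)$ if $t$ is inner, and $\Gamma_t=\Gal_{\E_t}(\ell_i)$ if $t$ is a leaf marked $i$. Define $\varepsilon(t)=1$ if $\Gamma_t\cong H_1$, and $\varepsilon(t)=0$ otherwise. By Prop.~\ref{prop:rigid}, $\varepsilon$ agrees with the marks.

Let $s$ be inner, and let $z=e_s(\gout)$, so that $z^2=273z$. By Prop.~\ref{prop:link}, $\Gal_{\E_s}(z_s)\cong\Gamma_s$. By (\ref{eq:beta}), $z_t$ is transitive and $\Gal_{\E_t}(z_t)=\Gamma_t$ for every child $t$ of $s$. A clopen set containing $s$ contains almost all children of $s$, because its indicator lies in $\mathcal{R}_T$. So Prop.~\ref{prop:continuity} gives $\Gamma_t\cong\Gamma_s$, and hence $\varepsilon(t)=\varepsilon(s)$, for almost all children $t$ of $s$.
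\end{proof}

\begin{proposition}\label{prop:treeyes} If $T$ has a colouring, then $\mathcal{R}_T$ is the Burnside rig of a Boolean topos.
\end{proposition}
\begin{proof} Let $\varepsilon$ be a colouring. Put $G(t)=G_{\varepsilon(t)}$ if $t$ is inner, and $G(t)=L_{\varepsilon(t)}$ if $t$ is a leaf, so that $\B(G(t))=B_t$. For $t$ other than the root, $\beta_t$ is restriction along a homomorphism $\rho_t:G(t)\to G_{\varepsilon(t)}$ whose image lies in $(0\times\Z/7\times\Z/13)C$.

Call $t$ \emph{exceptional} if $\varepsilon(t)\neq\varepsilon(t^-)$. Since $a_0\equiv a_1\pmod{13}$, the map $\kappa\rtimes 1$ is a homomorphism $G_i\to G_j$ for all $i$ and $j$. So we may define $\psi_t:G(t)\to G(t^-)$ by
\[ \psi_t=\begin{cases}\rho_t & \text{if } t \text{ is not exceptional,}\\ (\kappa\rtimes 1)\circ\rho_t & \text{if } t \text{ is exceptional.}\end{cases} \]
Consider the categories $\prod_{s\in S}\FIN(G(s))$, where $S$ ranges over the finite subtrees containing the root. They form a directed system, in which a family $(X_s)$ is extended to a larger subtree by the rule $X_t=\psi_t^*(X_{t^-})$. By Lemma \ref{lem:topos}, the colimit is a Boolean topos with Burnside rig
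\[ \mathcal{R}'=\Big\{\, b\in\prod_{t\in T}B_t \ \Big|\ b_t=\psi_t^*(b_{t^-}) \text{ for almost all } t \,\Big\}. \]

It remains to show that $\mathcal{R}'=\mathcal{R}_T$. By Lemma \ref{lem:marks}, $\psi_t^*=\beta_t\circ\kappa^*$ if $t$ is exceptional, and $\psi_t^*=\beta_t$ otherwise. On $0\times\Z/7\times\Z/13$ the maps $\varphi\circ\kappa$ and $\varphi$ agree, so $\beta_t\circ\kappa^*\circ\varphi^*=\beta_t\circ\varphi^*$. Thus $\psi_t^*$ and $\beta_t$ agree on $\varphi^*(B_G)$, for every $t$.

Let $b$ lie in either $\mathcal{R}'$ or $\mathcal{R}_T$. For inner $s$, both $\beta_s$ and $\psi_s^*$ take their values in $\varphi^*(B_G)$. So $b_s\in\varphi^*(B_G)$ for almost all inner $s$. Each of the finitely many other inner nodes has only finitely many exceptional children. Hence $\psi_t^*(b_{t^-})=\beta_t(b_{t^-})$ for almost all $t$, and $b$ lies in both rigs.
\end{proof}

We now show that colourability is hard. A \emph{tree on $\N$} is a non-empty set $S$ of finite sequences of natural numbers which is closed under initial segments. Let $S^\uparrow$ be the set of sequences which are pointwise greater than or equal to some member of $S$ of the same length. This is again a tree on $\N$. Define a marked tree $T(S)$ as follows.
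\begin{itemize}
\item The inner nodes are the members of $S^\uparrow$.
\item Each one-step extension of a member of $S^\uparrow$ which is not itself in $S^\uparrow$ is a leaf marked $0$.
\item The root has countably infinitely many additional children, which are leaves marked $1$.
\end{itemize}

\begin{lemma}\label{lem:branch} $T(S)$ has a colouring if and only if $S$ has an infinite branch.
\end{lemma}
\begin{proof} Let $f:\N\to\N$ be a branch of $S$. Give colour $1$ to the additional leaves, and to each sequence $s$ with $s(n)\geq f(n)$ for all $n<|s|$. Give colour $0$ to all other nodes. The sequences of colour $1$ lie in $S^\uparrow$, so the marks are respected. Almost all children of a node of colour $1$ have colour $1$, and all children of a node of colour $0$ have colour $0$. So this is a colouring.

Conversely, in any colouring the root has colour $1$, because of the additional leaves. A sequence of colour $1$ is an inner node, so all of its infinitely many one-step extensions are nodes, and one of them has colour $1$. This produces a branch $f$ of $S^\uparrow$. The members of $S$ lying pointwise below $f$ form an infinite, finitely branching tree. By K\"onig's lemma, $S$ has an infinite branch.
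\end{proof}

Countably infinite rigs are regarded, as usual, as points of the Polish space of rig structures on the set $\N$. An analytic set is \emph{complete} if every analytic subset of Baire space is a continuous preimage of it, and such a set is not Borel. The trees on $\N$ with an infinite branch form a complete analytic set \cite[Thm 27.1]{Kechris}.

\begin{theorem}\label{thm:analytic} There is a continuous map from trees $S$ on $\N$ to countable rigs $R(S)$ such that the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item $S$ has an infinite branch;
\item $R(S)$ is the Burnside rig of a Boolean topos;
\item $R(S)$ is the Burnside rig of a prextensive category.
\end{enumerate}
Consequently, let $\mathcal{K}$ be any first-order axiomatizable class of prextensive categories which contains all Boolean toposes. Then the countable Burnside rigs of members of $\mathcal{K}$ form a complete analytic set.
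\end{theorem}
\begin{proof} Membership of a sequence in $S^\uparrow$ depends on only finitely many questions about $S$, so $T(S)$ is computable from $S$. An element of $\mathcal{R}_{T(S)}$ is specified by its values on a finite subtree, from which the other values are obtained using the $\beta_t$. Given two specifications, their equality, sum, and product can be computed on the union of the two subtrees. Enumerating the specifications without repeating an element, we obtain a copy $R(S)$ of $\mathcal{R}_{T(S)}$ on $\N$. It is uniformly computable from $S$, and hence continuous in $S$. The equivalences follow from Lemma \ref{lem:branch} and Props.~\ref{prop:treeno} and \ref{prop:treeyes}.

For the last claim, it remains to check that the set is analytic. Suppose that $\E\in\mathcal{K}$ has a countable Burnside rig. Take a countable elementary subcategory which meets every isomorphism class. Products, coproducts, and isomorphism are first-order definable, so this subcategory lies in $\mathcal{K}$ and has the same Burnside rig. Thus a rig $R$ lies in the set if and only if there exist a countable category in $\mathcal{K}$ and a map from its objects onto $R$ inducing an isomorphism of rigs. This is an analytic condition.
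\end{proof}

\begin{corollary}\label{cor:elementary} \leavevmode
\begin{enumerate}[{\em (i)}]
\item Any sentence of $L_{\omega_1\omega}$ which holds in all countable Burnside rigs of Boolean toposes also holds in some countable rig that has no realization.
\item There are two elementarily equivalent countable rigs, of which one is the Burnside rig of a Boolean topos and the other has no realization.
\end{enumerate}
\end{corollary}
\begin{proof} (i) The trees $S$ for which $R(S)$ satisfies the sentence form a Borel set. This set contains all trees with an infinite branch, and these do not form a Borel set. So it also contains a tree with no infinite branch.

(ii) Apply (i) to the conjunction of all first-order sentences true in the Burnside rigs of all Boolean toposes. This gives a countable model $R$ of these sentences with no realization. Every first-order sentence true in $R$ then holds in the Burnside rig of some Boolean topos. Sentences about $\B(\E)$ translate into first-order sentences about $\E$, and Boolean toposes are first-order axiomatizable. So by the compactness and L\"owenheim--Skolem theorems, some countable Boolean topos has a Burnside rig elementarily equivalent to $R$.
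\end{proof}

The rigs $\mathcal{Q}_X$ and $\mathcal{R}_T$ are additively cancellative, so their multiplication is determined by the operations $a+b$ and $a+b+ab$. By Prop.~\ref{prop:restriction}, the results of the last two sections therefore also hold for classical distributive restriction categories with split restriction idempotents, when isomorphism classes are equipped with the coproduct $\oplus$ and the classical product $\&$.

\section{Distributive Categories}\label{sec:distributive}

In this final section we drop extensivity. The Burnside rigs then become closed under subrigs, and this restores first-order axioms. Recall that a \emph{quasivariety} is a class of algebras axiomatized by implications of the form ``finitely many equations imply an equation''.

\begin{proposition}\label{prop:quasi} A rig is the Burnside rig of a distributive category if and only if it embeds in the Burnside rig of a prextensive category. These rigs form a quasivariety.
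\end{proposition}
\begin{proof} The Burnside rig of a distributive category embeds in that of its extensive completion. Conversely, let $R$ be a subrig of $\B(\D)$, with $\D$ distributive. The objects whose class lies in $R$ form a full subcategory closed under finite products and coproducts. This subcategory is distributive and has Burnside rig $R$. Products and ultraproducts of distributive categories are distributive, and $\B$ commutes with both constructions. So the class is closed under isomorphisms, subrigs, products, and ultraproducts, and it contains the trivial rig. By Mal'cev's theorem \cite[Thm V.2.25]{BS}, it is a quasivariety.
\end{proof}

For a commutative ring $A$, let $\widetilde{A}$ be the subrig of $(\N\cup\{\infty\})\times A$ consisting of the pairs $(n,n\cdot 1)$ for $n\in\N$ and the pairs $(\infty,a)$ for $a\in A$. Here $0\cdot\infty=0$.

\begin{lemma}\label{lem:gates} For $k\geq 1$, let $A_k=\Z[x]/(1+kx^2)$. Then $A_k$ contains $\Z[1/k]$, and $\widetilde{A_k}$ is the Burnside rig of a distributive category.
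\end{lemma}
\begin{proof} In $A_k$, the element $k$ has inverse $-x^2$. There is a homomorphism $A_k\to\mathbb{C}$, so $\Z[1/k]\to A_k$ is injective.

Let $p=1+x+kx^2$. We use two results, which hold for every $p\in\N[x]$ of degree at least $2$ with non-zero constant term. First, $\N[x]/(x=p)$ is the Burnside rig of a distributive category \cite{Gates}. Second, two non-constant polynomials in $\N[x]$ which are equal in $\Z[x]/(p-x)$ are equal in $\N[x]/(x=p)$ \cite[Thm 5.1]{FL}. By the second result, the homomorphism $\N[x]/(x=p)\to\widetilde{A_k}$ sending $x$ to $(\infty,x)$ is injective. It is onto, since any integer polynomial becomes a non-constant element of $\N[x]$ after adding a suitable multiple of $1+kx^2$. The first result now applies.
\end{proof}

\begin{theorem}\label{thm:distributive} The Burnside rigs of distributive categories form a quasivariety which cannot be axiomatized by finitely many first-order sentences.
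\end{theorem}
\begin{proof} For $k\geq 2$, let $\mathcal{P}_k\subseteq\Z[1/k]$ be the rig generated by $q_k=(k+1)/k$. We show that no $\mathcal{P}_k$ lies in the quasivariety, but that a non-principal ultraproduct $\mathcal{P}$ of the $\mathcal{P}_k$ does. This suffices, since the complement of a finitely axiomatizable class is closed under ultraproducts.

Suppose that $\mathcal{P}_k$ embeds in $\B(\E)$, with $\E$ prextensive. Then $\E$ is non-trivial and has an object $X$ with $kX\cong(k+1)\one$. By Lemma \ref{lem:stalk}.(\ref{stalk:ultra}), we may pass to a stalk and assume that $\one$ is connected. Then $\E(\one,-)$ preserves finite coproducts, so $k\cdot|\E(\one,X)|=k+1$. This is impossible.

Next, suppose that $f\in\N[x]$ and $f(q_k)=n\in\N$, with $n<k$. We claim that $f$ is constant. Otherwise, clearing denominators shows that $k$ divides the leading coefficient of $f$, so that $f(q_k)\geq k$. It follows that if $a,b\in\mathcal{P}_k$ and either $a+b=n$ or $ab=n\neq 0$, where $n<k$, then $a,b\in\{0,\dots,n\}$.

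Define $c:\mathcal{P}\to\N\cup\{\infty\}$ by $c(n)=n$ for $n\in\N$, and $c(a)=\infty$ for all other $a$. By the previous paragraph, and since $\mathcal{P}$ has no zero divisors, $c$ is a rig homomorphism. Sending the class $a$ of $(a_k)_k$ to the class of $(c(a),a_k)_k$ therefore embeds $\mathcal{P}$ in the ultraproduct of the rigs $\widetilde{A_k}$. By Lemma \ref{lem:gates} and Prop.~\ref{prop:quasi}, $\mathcal{P}$ lies in the quasivariety.
\end{proof}

We have not given an explicit basis for this quasivariety. Also, the toposes constructed above have disconnected terminal objects, and we make no claim about the narrower problem in which $\one$ is required to be connected. For Schanuel's question itself, Thms.~\ref{thm:infinitary} and \ref{thm:analytic} and Cor.~\ref{cor:elementary} combine to give the following answer.

\begin{theorem}\label{thm:main} Let $\mathcal{K}$ be the class of prextensive categories, of lextensive categories, of pretoposes, of toposes, or of Boolean toposes. Then the class of Burnside rigs of members of $\mathcal{K}$ has the following properties:
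\begin{enumerate}[{\em (i)}]
\item It is not the class of models of any set of sentences of $L_{\infty\infty}$;
\item It is not closed under elementary equivalence, even among countable rigs;
\item Its countable members form a complete analytic set, and so are not singled out by any Borel condition.
\end{enumerate}
\end{theorem}

\end{document}
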